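\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{kor}[sat]{Corollary}
\newtheorem{prop}[sat]{Proposition}
\numberwithin{equation}{section}

\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[]{The sharp diameter bound for the spectral gap of planar graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Louder and Souto showed that planar graphs $X$ of bounded degree satisfy $\lambda_1(X)\le C\left(\frac{\log(\diam X)}{\diam X}\right)^2$, and that triangulations of the sphere attain this order. We give short, self-contained proofs of both facts. Our examples are a variant of those of Lee and Qin, and their spectral gap is estimated by the triangle and Cauchy--Schwarz inequalities alone.
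\end{abstract}
\maketitle

\section{}

This note gives elementary proofs of two theorems of Louder and Souto \cite{LS}. Together they determine how large the spectral gap $\lambda_1(X)$ of a planar graph $X$ of bounded degree can be, given its diameter. All graphs below are finite, simple and connected, and have diameter at least $2$. The first theorem is the upper bound:

\begin{sat}\label{upper}
If $X$ is planar and has degree at most $d$, then
$$\lambda_1(X)\le 288\,d\left(\frac{\log(\diam X)}{\diam X}\right)^2.$$
\end{sat}

The second, which is the main result of \cite{LS}, says that this is the right order:

\begin{sat}\label{sharp}
The sphere $\BS^2$ has pairwise non-isomorphic triangulations $X_1,X_2,\dots$, all of degree at most $7$, with
$$\lambda_1(X_n)\ge\frac1{48^2}\left(\frac{\log(\diam X_n)}{\diam X_n}\right)^2.$$
\end{sat}

The mixing time $\tau(X)$ of the lazy simple random walk lies between $c/\lambda_1(X)$ and $C\log(\vol X)/\lambda_1(X)$, where $c,C>0$ depend only on the degree \cite[Theorems 12.3 and 12.4]{LPW}. Our examples satisfy $\vol X_n\le3(\diam X_n)^2$, so we also recover the negative answer given in \cite{LS} to a question of Benjamini and Curien \cite[Question 8]{BC}:

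\begin{kor}
There is a constant $C$ such that, for every $n$,
$$\tau(X_n)\le C\,\frac{(\diam X_n)^2}{\log(\diam X_n)}.$$
\end{kor}

The examples of Louder and Souto come from subdivided expanders, by way of surfaces of revolution and a discretization theorem. Lee and Qin \cite{LQ} found a much simpler family of planar graphs: take a binary tree of height $n$, subdivide each edge into $2^n$ edges, and run a path through every level. To estimate the gap, they split a function into its level averages and a remainder. The remainder is handled by Cheeger's inequality on each level. For the averages they pass to a weighted quotient graph by Jensen's inequality, use the behavior of the gap under subdivision, and apply Cheeger's inequality again.

Our graphs are theirs with two changes. The levels are cycles and the faces are triangulated, as Theorem \ref{sharp} demands. More importantly, we subdivide into $L=4^n$ edges. This only affects the constant in the theorem, and it lets us drop all of the steps just listed.
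\smallskip

Here is the idea. The map sending a vertex to its $L$-th ancestor is two-to-one. Hence the norm of a function on one level is at most $1/\sqrt2$ times its norm $L$ levels further out, up to gradient terms. Summing over the levels, we are left with one boundary term from the last level. That level has only $3\sqrt L$ vertices, so the crudest estimate of this term is enough. The whole computation is in Section \ref{sec:gap}.

Using a two-to-one map in this way is a familiar method of showing that an infinite regular tree has a spectral gap; compare the doubling condition for non-amenability in \cite{CGH}. Concentric cycles whose lengths double in blocks are also used by Mukherjee \cite{Mu}, who estimates a Dirichlet eigenvalue by reduction to a weighted path.

Theorem \ref{upper} is deduced in \cite{LS} from the eigenvalue bound of Spielman and Teng \cite{ST}, whose proof uses circle packings. We observe that the elementary separator lemma of Lipton and Tarjan \cite{LT} suffices, and we include its proof. This is done in Section \ref{sec:upper}, which is not needed for Theorem \ref{sharp}.
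\smallskip

\noindent{\bf Notation:} We write $\vol X$ for the number of vertices of $X$. The degree of a graph is the largest degree of a vertex. Logarithms are natural.

\section{}

We begin with two standard facts about the spectral gap. For a real function $f$ on the vertices of $X$ set
$$\|f\|^2=\sum_{x\in V(X)}f(x)^2,\qquad \|\nabla f\|^2=\sum_{\{x,y\}\in E(X)}(f(x)-f(y))^2.$$
The first positive eigenvalue $\lambda_1(X)$ of the combinatorial Laplacian is the minimum of $\|\nabla f\|^2/\|f\|^2$ over the non-zero functions of mean zero.

\begin{lem}\label{basic}
\begin{enumerate}
\item If $f$ vanishes on at least half of the vertices, then $\lambda_1(X)\|f\|^2\le2\|\nabla f\|^2$.
\item If $\|f\|\le K\|\nabla f\|$ for all $f$ vanishing at a given vertex $o$, then $\lambda_1(X)\ge K^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\bar f$ be the mean of $f$. By Cauchy--Schwarz on the support of $f$ we have $\bar f^2\vol X\le\frac12\|f\|^2$, and so $\|f-\bar f\|^2\ge\frac12\|f\|^2$. Now use $f-\bar f$ as a test function.

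(2) If $f$ has mean zero, then $\|f\|\le\|f-f(o)\|\le K\|\nabla f\|$.
\end{proof}

\section{}\label{sec:upper}

This section contains the proof of Theorem \ref{upper}. Throughout, $X$ has degree at most $d$, diameter $D\ge2$, and $N\ge3$ vertices.

\subsection{}
Up to the constant, the following inequality is due to Alon and Milman \cite{AM}. The truncated exponential in the proof is a standard test function; see for instance \cite[Section 4]{Mu}.

\begin{lem}\label{growth}
$\lambda_1(X)\le32\,d\left(\frac{\log N}D\right)^2$.
\end{lem}

\begin{proof}
The open balls of radius $D/2$ about two vertices at distance $D$ are disjoint. One of them, with center $o$ say, thus contains at most $N/2$ vertices. Put
$$\epsilon=\frac{2\log N}D,\qquad g(x)=\max\{1,Ne^{-\epsilon\dist(o,x)}\},\qquad f=g-1.$$
Then $f$ vanishes outside this ball. Since $\|f\|\ge f(o)=N-1\ge\sqrt N$, we have $\|g\|\le\|f\|+\sqrt N\le2\|f\|$. Along an edge $\{x,y\}$ the function $\log g$ changes by at most $\epsilon$, so $|g(x)-g(y)|\le\epsilon\max\{g(x),g(y)\}$. Therefore
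$$\|\nabla f\|^2\le d\epsilon^2\|g\|^2\le4d\epsilon^2\|f\|^2,$$
and Lemma \ref{basic} (1) gives $\lambda_1(X)\le8d\epsilon^2$.
\end{proof}

\subsection{}
Planarity enters through the separator lemma of Lipton and Tarjan \cite[Lemma 2]{LT}, in the form with three paths used by Thorup \cite{Th}.

\begin{lem}\label{separator}
If $X$ is planar, there is a set $S$ of at most $3D+1$ vertices such that every component of $X\setminus S$ has at most $N/2$ vertices.
\end{lem}

\begin{proof}
Let $T$ be a spanning tree of $X$ made of shortest paths from a root. Draw $X$ on $\BS^2$ and add edges until it is a triangulation. By Euler's formula there are then $2N-4$ faces and $2N-5$ edges outside $T$. Each such edge $e$ determines a cycle $\gamma_e\subset T\cup e$, which bounds two open discs. If one of them contains more than $N/2$ vertices, mark the face adjacent to $e$ in the other. Some face $F$ remains unmarked. Let $T_0$ be the union of the three paths in $T$ from the root to the corners of $F$, and let $S$ be its vertex set.

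A tree does not separate $\BS^2$, so any vertex $v\notin S$ is joined to $F$ by an arc missing $T_0$. The arc first reaches $F$ in the interior of a side $e$ which is not in $T_0$. The ends of $e$ are joined in $T_0$, so $e\notin T$ and $\gamma_e\subset T_0\cup e$. Thus $v$ lies in the open disc bounded by $\gamma_e$ on the side away from $F$. As the vertices of $\gamma_e$ belong to $S$, this disc contains the whole component of $v$ in $X\setminus S$. As $F$ is unmarked, it contains at most $N/2$ vertices.
\end{proof}

\subsection{}
The first lemma handles graphs of small volume and the second handles the rest.

\begin{proof}[Proof of Theorem \ref{upper}]
If $N\le D^3$, apply Lemma \ref{growth}. Suppose that $N>D^3$ and take $S$ from Lemma \ref{separator}. Partition the vertices into the components of $X\setminus S$ and the single points of $S$. Each part has at most $N/2$ vertices, and at most $d|S|$ edges join different parts. Summing Lemma \ref{basic} (1) over the indicator functions of the parts, we get
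$$\lambda_1(X)N\le4d|S|\le14dD.$$
Hence $\lambda_1(X)\le14d/D^2$, which suffices because $288(\log2)^2>14$.
\end{proof}

\section{}

Sections \ref{sec:graphs} and \ref{sec:gap} are devoted to the following statement:

\begin{prop}\label{main}
Let $n\ge1$ and $L=4^n$. There is a triangulation $X_n$ of $\BS^2$ of degree at most $7$ with
$$\vol X_n=3(8^n-4^n+2^n),\qquad\diam X_n\ge nL,\qquad\lambda_1(X_n)\ge(16L)^{-2}.$$
\end{prop}

Let us first see that it gives Theorem \ref{sharp}.

\begin{proof}[Proof of Theorem \ref{sharp}]
The volumes increase strictly with $n$, so no two of the $X_n$ are isomorphic. The function $\frac{\log x}x$ decreases for $x\ge e$, and $e\le nL\le e^{3n}$. Therefore
\[\frac{\log(\diam X_n)}{\diam X_n}\le\frac{\log(nL)}{nL}\le\frac3L\le48\sqrt{\lambda_1(X_n)}.\qedhere\]
\end{proof}

\section{}\label{sec:graphs}

We construct $X_n$. Set $R=nL$. For $t=0,\dots,R$ let $S_t$ be a cycle of length $m_t=3\cdot2^{\lfloor t/L\rfloor}$, with vertices $(t,i)$ for $i\in\BZ/m_t\BZ$. For $t\ge1$ the ratio $k_t=m_t/m_{t-1}$ is $2$ if $L$ divides $t$, and is $1$ otherwise. Define the {\em parent} of $(t,i)$ to be
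$$p(t,i)=(t-1,\lfloor i/k_t\rfloor).$$
The map $p:S_t\to S_{t-1}$ is exactly $k_t$-to-one and respects the cyclic order.

Draw the cycles as concentric circles, with the triangle $S_0$ innermost, and add edges as follows (see Figure \ref{fig}).
\begin{enumerate}
\item Join each vertex outside $S_0$ to its parent. This cuts the annulus between $S_{t-1}$ and $S_t$ into cells, one for each edge $\{(t,i),(t,i+1)\}$. The cell is a triangle if the two ends have the same parent, and a quadrilateral otherwise.
\item In each quadrilateral draw the diagonal from $(t,i)$ to $p(t,i+1)$.
\item Triangulate the disc outside $S_R$ by the zigzag path through the vertices $(R,i)$ with $i=1,-1,2,-2,\dots,r,-r$, where $r=m_R/2-1$.
\end{enumerate}
The result $X_n$ has no loops or double edges, and is a triangulation of $\BS^2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.3cm,y=0.5cm]
\foreach \x in {0,...,5} {\draw[gray] (\x,-0.5)--(\x,5.5);}
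\foreach \y in {0,2} {\draw[gray] (1,\y+0.5)--(0,\y+2.5) (2,\y+0.5)--(1,\y+2.5) (3,\y+1)--(2,\y+2.5);}
\foreach \y in {0,...,4} {\draw[gray] (4,\y)--(3,\y+1) (5,\y)--(4,\y+1);}
\foreach \y in {0,2,4} {\draw[very thick] (0,\y+0.5)--(2,\y+0.5)--(3,\y)--(5,\y) (2,\y+0.5)--(3,\y+1)--(5,\y+1);}
\node[below] at (2,-0.5) {$S_{t-1}$};
\node[below] at (3,-0.5) {$S_t$};
\end{tikzpicture}
\caption{Part of $X_n$ near a level with $k_t=2$. The cycles are vertical, and the thick edges join vertices to their parents.}\label{fig}
\end{figure}

A vertex of $S_t$ has two neighbors along $S_t$ and at most two in $S_{t-1}$. If $t<R$ it has at most three in $S_{t+1}$, namely its children and the end of one diagonal. If $t=R$ it has at most two along the zigzag. So the degree is at most $7$.

The number of vertices is $3L(2^n-1)+3\cdot2^n$, as stated in Proposition \ref{main}. Finally, $t$ changes by at most $1$ along an edge, so $\diam X_n\ge R=nL$.

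\section{}\label{sec:gap}

Only the spectral gap remains to be estimated.

\begin{proof}[Proof of Proposition \ref{main}]
Fix a vertex $o\in S_R$ and a function $f$ with $f(o)=0$. By Lemma \ref{basic} (2) it is enough to show that $\|f\|\le16L\|\nabla f\|$. Define $a_t\ge0$ for $0\le t\le R$, and $b_t\ge0$ for $1\le t\le R$, by
$$a_t^2=\sum_{x\in S_t}f(x)^2,\qquad b_t^2=\sum_{x\in S_t}\bigl(f(p(x))-f(x)\bigr)^2,$$
and set $b_t=0$ for $t>R$. Then $\sum a_t^2=\|f\|^2$ and $\sum b_t^2\le\|\nabla f\|^2$.

Every $x\in S_R$ is joined to $o$ by a path with fewer than $m_R$ edges. Cauchy--Schwarz along this path gives $f(x)^2\le m_R\|\nabla f\|^2$, and so
\begin{equation}\label{last}
a_R\le m_R\|\nabla f\|=3\sqrt L\,\|\nabla f\|.
\end{equation}

Since $p:S_t\to S_{t-1}$ is $k_t$-to-one, the norm of $f\circ p$ on $S_t$ is $\sqrt{k_t}\,a_{t-1}$. By the triangle inequality,
$$a_{t-1}\le\frac{a_t+b_t}{\sqrt{k_t}}\le\frac{a_t}{\sqrt{k_t}}+b_t\qquad(1\le t\le R).$$
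Starting from any level, apply this $L$ times, or until the last level is reached. Exactly one of any $L$ consecutive numbers $k_t$ equals $2$, so
$$a_t\le b_{t+1}+\dots+b_{t+L}+
\begin{cases}
a_{t+L}/\sqrt2&\text{if }0\le t\le R-L,\\
a_R&\text{if }R-L<t\le R.
\end{cases}$$
Regard each of the $L+1$ summands as a vector indexed by $t=0,\dots,R$. The first $L$ have Euclidean norm at most $\|\nabla f\|$ each. The last has norm at most $\|f\|/\sqrt2+\sqrt L\,a_R$. The triangle inequality and \eqref{last} now give
$$\|f\|\le L\|\nabla f\|+\frac{\|f\|}{\sqrt2}+3L\|\nabla f\|.$$
As $1-1/\sqrt2>1/4$, we conclude that $\|f\|\le16L\|\nabla f\|$.
\end{proof}

\end{document}
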